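\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{A programmable discriminator for many unknown quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a device that unambiguously identifies one of $N$ unknown pure states of dimension $d$ from $n$ program copies of each. We find its optimal average success probability for all $n$ and $d$, up to an error that vanishes uniformly with the largest \emph{a priori} probability. The result depends on $n$ and $d$ only through $D=nd/(n+d)$. For equiprobable states it is $(1-\sqrt{N/D})^2$ if $N<D$, and zero otherwise. For every $N$ and all \emph{a priori} probabilities, we also construct a device that approaches the optimum for known states on each linearly independent input, at a rate independent of $d$.
\end{abstract}
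\maketitle

A set of pure states can be told apart without error, at the price of some inconclusive results, exactly when it is linearly independent \cite{chefles}. The best measurement for this unambiguous discrimination (UD) has a closed form for two states \cite{idp} and solves a semidefinite program for more \cite{sdp}. It is tailored to a classical description of the states. A programmable discriminator has no such description. It receives copies of the candidate states as a program and must tell which candidate is in the data register. One would like it to handle many candidates with unequal \emph{a priori} probabilities, and to know how large a program this takes.

The case of two unknown states is well understood. Bergou and Hillery \cite{bh} solved it for one program copy of each of two qubits. He and Bergou \cite{he} gave a device with $n$ copies, whose average success probability for equiprobable qubits is $n/(4n+2)$. Hayashi \emph{et al.} \cite{hayashi} found the optimum in any dimension, which is $n/(3n+3)$ for qubits, and later work covers unequal probabilities and several data copies \cite{two}. For $N\geq3$ states, Zhang \emph{et al.} \cite{zhang}, Herzog and Bergou \cite{hb} and Herzog \cite{herzog} treated a single program copy. The optimum for equiprobable states and $d=N$ is then only $1/[(N+1)N^{N-1}]$. To our knowledge the optimum has not been found for $N\geq3$ and $n\geq2$. In this paper we first give an explicit device for all $N$, $n$ and $d$. We then determine the optimum over all measurements in the limit of many states, Eqs.~(\ref{main}) and (\ref{F}), which is our main result. Last, we compare with the UD of known states at finite $N$, Eq.~(\ref{known}).

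We begin with the inputs. It is useful to allow unequal copy numbers $\bm n=(n_1,\dots,n_N)$. With probability $\eta_j$ the device receives
\begin{equation}
|\Psi_j^{in}\rangle=|\psi_1\rangle^{\otimes n_1}\cdots|\psi_N\rangle^{\otimes n_N}|\psi_j\rangle_T ,
\end{equation}
where $T$ is the data register. It performs a POVM $\{\Pi_0,\dots,\Pi_N\}$, with $\Pi_0$ inconclusive. For every choice of the $\psi$'s we require
\begin{equation}
\Pi_i|\Psi_j^{in}\rangle=0\qquad(i\neq0,j),
\label{ud}
\end{equation}
and we put $p_j=\langle\Psi_j^{in}|\Pi_j|\Psi_j^{in}\rangle$. A bar denotes the average over independent, uniformly distributed $\psi_i\in\mathbb C^d$. Let $\overline P^{opt}(\bm n)$ be the maximum of $\sum_j\eta_j\overline p_j$, and $\overline P^{opt}$ its value when all $n_i=n$. It is nondecreasing in each $n_i$, since copies can be discarded. It vanishes for $d<N$, since $\psi_j$ then almost surely lies in the span of the other states. We take $d\geq N$ from now on.

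To describe all such measurements, we introduce $Nd$ bosonic modes $a_{j\alpha}$ with Fock space $\mathcal F$. Its sector $\mathcal F_{\bm m}=\bigotimes_i\mathrm{Sym}^{m_i}(\mathbb C^d)$ is spanned by the states $|\psi^{\bm m}\rangle=\bigotimes_i|\psi_i\rangle^{\otimes m_i}$, whose average is maximally mixed. The operator $A_j=\sum_\alpha a_{j\alpha}\otimes|\alpha\rangle_T$ sends $|\psi^{\bm n+\bm e_j}\rangle$ to $\sqrt{n_j+1}\,|\Psi_j^{in}\rangle$. The row $A=(A_1,\dots,A_N)$ acts on $\mathcal K_{\bm n}=\bigoplus_j\mathcal F_{\bm n+\bm e_j}$, and its Gram operator $G=A^\dagger A$ has the blocks
\begin{equation}
G_{ij}=\sum_{\alpha=1}^d a_{i\alpha}^\dagger a_{j\alpha}.
\end{equation}
By Eq.~(\ref{ud}), $A^\dagger\Pi_jA$ has only a $(j,j)$ block, which we call $\Gamma_j$. Hence
\begin{equation}
0\leq\Gamma=\bigoplus_j\Gamma_j\leq G,\qquad
p_j=\frac{\langle\psi^{\bm n+\bm e_j}|\Gamma_j|\psi^{\bm n+\bm e_j}\rangle}{n_j+1}.
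\label{sdp}
\end{equation}
Conversely, any such $\Gamma$ is realized by
\begin{equation}
\Pi_j=AG^{-1}\Gamma_jG^{-1}A^\dagger ,
\label{povm}
\end{equation}
with the inverse taken on the support. Indeed $A^\dagger\Pi_jA=\Gamma_j$ and $\sum_{j\geq1}\Pi_j\leq AG^{-1}A^\dagger\leq I$. This is the block Gram matrix criterion of Ref.~\cite{zzg}.

The operator $G$ can be diagonalized on all of $\mathbb C^N\otimes\mathcal F=\bigoplus_{\bm n}\mathcal K_{\bm n}$. (Here $\bm n$ may have one entry $-1$, in which case $G=0$.) The $G_{ij}$ generate $U(N)$, and Howe duality \cite{gw} gives $\mathcal F=\bigoplus_\lambda V_\lambda\otimes V'_\lambda$. The sum runs over Young diagrams with at most $N$ rows, and $V_\lambda$, $V'_\lambda$ are the irreducible representations of $U(N)$, $U(d)$. Let $\mathbb C^N$ carry the dual of the defining representation. Then $\mathbb C^N\otimes V_\lambda$ is the sum of the $V_{\lambda-\bm e_k}$ for which $\lambda-\bm e_k$ is nonincreasing. In terms of the quadratic Casimir $c(\lambda)=\sum_k\lambda_k(\lambda_k+N+1-2k)$, we obtain the Perelomov--Popov eigenvalues \cite{pp}
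\begin{equation}
G=\tfrac12\left[c(\lambda)+N-c(\lambda-\bm e_k)\right]=\lambda_k+N-k\quad\text{on }V_{\lambda-\bm e_k}.
\label{spec}
\end{equation}
The least of these is $\lambda_N$. It always occurs, and Weyl's dimension formula gives $\dim V_{\lambda-\bm e_N}\geq\dim V_\lambda$. Let $\Lambda$ be the operator equal to $\lambda_N$ on $V_\lambda\otimes V'_\lambda$. It commutes with every $G_{ij}$, and $G\geq I\otimes\Lambda$.

Thus $\Gamma_j=\Lambda$ in Eq.~(\ref{povm}) is an explicit error-free device. Its average success probability is
\begin{equation}
\overline P_\Lambda=\frac{\tr_{\mathcal F_{\bm m}}\Lambda}{(n+1)\dim\mathcal F_{\bm m}},\qquad\bm m=(n+1,n,\dots,n).
\end{equation}
For $d=N$, regard $\mathcal F$ as the polynomials in an $N\times N$ matrix. The components with $\lambda_N\geq r$ are the multiples of $\det^r$, so that
\begin{equation}
\overline P_\Lambda=\frac1{n+1}\sum_{r=1}^n
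\frac{\binom{n-r+N}{N-1}\binom{n-r+N-1}{N-1}^{N-1}}{\binom{n+N}{N-1}\binom{n+N-1}{N-1}^{N-1}}.
\end{equation}
This reproduces both $n/(3n+3)$ for $N=2$ and $1/[(N+1)N^{N-1}]$ for $n=1$. For three qutrits, a second copy raises it from $1/36$ to $19/360$.

We now turn to the optimum for many states, and first make the copy numbers random. Let $\omega$ be the thermal state in which each mode holds $m$ quanta with probability $(1-q)q^m$. The mean occupation is $t=q/(1-q)$, and the mean copy number is $\nu=td$. We set
\begin{equation}
D_\nu=qd=\frac{\nu d}{\nu+d},\qquad g=G/\nu,\qquad\varphi(Z)=\sum_j\omega(Z_{jj}).
\end{equation}
On each $\mathcal K_{\bm n}$, $\varphi$ is a positive multiple of the trace. It is therefore cyclic for operators that preserve these sectors, as all operators to which we apply it do. Let $P_{th}(\nu)$ be the maximum of $\sum_j\eta_j\omega(\Gamma_j)/\nu$ over the $\Gamma$ that obey Eq.~(\ref{sdp}) in every sector.

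The thermal law of the copy numbers satisfies $(n_j+1)\Pr(\bm n+\bm e_j)=q(n_j+d)\Pr(\bm n)$. Hence $\omega(\Gamma_j)=\mathbb E[q(n_j+d)\overline p_j(\bm n)]$. The factor $q(n_j+d)/\nu$ has mean $1$ and variance $q/d$, and so
\begin{equation}
|P_{th}(\nu)-\mathbb E\,\overline P^{opt}(\bm n)|\leq d^{-1/2}.
\end{equation}
Each $n_j$ is a sum of $d$ independent geometric variables. By Chernoff's bound, $|n_j-\nu|>\delta\nu$ has probability at most $2e^{-c\delta^2D_\nu}$ for $0<\delta<1$, with an absolute constant $c>0$. Monotonicity in the copy numbers then gives, for fixed $\delta<1/2$, $n\geq N/2$ and $N\to\infty$,
\begin{equation}
P_{th}((1-\delta)n)-o(1)\leq\overline P^{opt}\leq P_{th}((1+\delta)n)+o(1).
\label{transfer}
\end{equation}
All asymptotic estimates below are uniform in $n$, $\nu$, $d$ and the $\eta_j$. While working with $\omega$ we write $D$ for $D_\nu$.

Two tools let us estimate $P_{th}$. The first is Wick's theorem. Let $W_1,\dots,W_k$ be diagonal $N\times N$ matrices. In $W_1g\cdots W_kg$, contract the annihilator of the $r$th factor $g$ with the creator of factor $\sigma(r)$. This gives $t$ if $\sigma(r)\leq r$, and $t/q$ otherwise. The indices $\alpha$ are constant on the cycles of $\sigma$, and the indices $j$ on those of $\sigma\tau^{-1}$, where $\tau=(1\,2\cdots k)$. Therefore
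\begin{equation}
\varphi(W_1g\cdots W_kg)=\sum_{\sigma\in S_k}q^{k-|\sigma|-e(\sigma)}D^{|\sigma|-k}
\prod_{\text{cycles }\gamma\text{ of }\sigma\tau^{-1}}\tr\prod_{r\in\gamma}W_r .
\label{wick}
\end{equation}
Here $|\sigma|$ counts cycles and $e(\sigma)=\#\{r:\sigma(r)>r\}\leq k-|\sigma|$. Recall that $|\sigma|+|\sigma\tau^{-1}|=k+1-2h$, with an integer genus $h\geq0$. The planar permutations, $h=0$, are the noncrossing ones with increasing cycles \cite{ns}, and for them $e(\sigma)=k-|\sigma|$. At $q=1$, Eq.~(\ref{wick}) is the moment formula of a complex Wishart matrix with $D$ degrees of freedom. So $q$ only suppresses nonplanar terms. Related links between Young diagrams and random matrices appear in Ref.~\cite{biane}.

The second tool is a tree model for the planar part $\varphi_0$ of Eq.~(\ref{wick}). Take an orthonormal basis $|w\rangle$ indexed by the nonempty words in the letters $1,\dots,N$. Let diagonal matrices act through the last letter, and put
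\begin{equation}
S|w\rangle=D^{-1/2}\sum_j|wj\rangle,\qquad\hat g=(1+S)(1+S^\dagger).
\end{equation}
Then
\begin{equation}
\varphi_0(W_1g\cdots W_kg)=\sum_{j=1}^N\langle j|W_1\hat g\cdots W_k\hat g|j\rangle .
\label{tree}
\end{equation}
To see this, join each word $w$ to an auxiliary vertex with weight $1$, and join that vertex to every $wj$ with weight $D^{-1/2}$. The right side sums over closed walks of length $2k$ from a root. The pattern of outward and inward steps encodes a plane tree with $k$ edges, or equivalently a planar $\sigma$. Its vertices of even depth are the cycles of $\sigma\tau^{-1}$. Each carries a freely chosen letter, and each except the root carries a factor $1/D$, as in Eq.~(\ref{wick}). A hat will denote the substitution of $\hat g$ for $g$.

The tree suggests how to choose $\Gamma$. Take $0\leq x_j<1$, and let
\begin{equation}
X=\mathrm{diag}(x_j),\qquad y_j=1-x_j,\qquad\kappa=\frac1D\sum_j\frac1{y_j}.
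\end{equation}
Suppose $\kappa<1$, which forces $d>D>N$. For any vector $\xi$, the Cauchy--Schwarz inequality gives $|(S^\dagger\xi)(w)|^2\leq\kappa\sum_jy_j|\xi(wj)|^2$. Since $|u+v|^2\geq(1-\kappa)(|u|^2-|v|^2/\kappa)$, we have
\[
|\xi(w)+(S^\dagger\xi)(w)|^2\geq(1-\kappa)\Big(|\xi(w)|^2-\sum_jy_j|\xi(wj)|^2\Big).
\]
Summing over $w$, and using $\|S\|^2=N/D$, we find
\begin{equation}
(1-\kappa)X\leq\hat g\leq4 .
\label{gap}
\end{equation}
The lower bound is the familiar edge condition for sample covariance matrices \cite{sc}. We will deduce from it that
\begin{equation}
P_{th}\geq(1-\kappa)\sum_j\eta_jx_j-o(1)\qquad(N\to\infty),
\label{lower}
\end{equation}
uniformly in the $x_j$. Convergence of moments is not enough for this, because one stray eigenvalue can violate $\Gamma\leq G$. We shall round the parameters, show that stray eigenvalues are rare, and then correct $\Gamma$ so that the constraint holds exactly.

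For the rounding, fix a small $\epsilon>0$ and put $K=\lceil\epsilon^{-2}\rceil$, $L=\lceil N/K\rceil$. Move each $x_j$ to the nearest point of $[\epsilon,1-\epsilon]$. Add $KL-N$ dummy states carrying the smallest $x_j$. Sort the states into $K$ consecutive groups of size $L$, and raise each $x_j$ to the maximum in its group. By telescoping, this last step adds at most $L/\epsilon$ to $\sum_j1/y_j$. Finally, keep only $L\lfloor d/L\rfloor$ modes per state, at the same $q$. For large $N$, these changes raise $\kappa$ by at most $O(\epsilon)$, lower $x_j$ by at most $\epsilon$, and multiply $\nu$ by $1-O(\epsilon^2)$.

A feasible $\Gamma$ for the rounded problem gives one for the original problem. We drop the dummy blocks, average over the dummy modes in $\omega$, and note that restoring modes only increases $G$. So we may assume $N=KL$ and $d=\beta L$ with integer $\beta$, with $X$ constant on each group. We may also assume $a:=1-\kappa-\epsilon>0$, since otherwise Eq.~(\ref{lower}) holds up to $O(\epsilon)$ trivially.

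Next let $M=X^{-1/2}gX^{-1/2}$, and let $E$ be its spectral projector for $[0,a)$. We show that $\varphi(E)\to0$ by adapting the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{cgtv}. Hold $q$, $\beta$ and the $K$ group values fixed, and let $L$ run over all positive integers. The ratio $N/D<1$ is then constant. For a real polynomial $f$ of degree $r\geq1$, Eq.~(\ref{wick}) gives
\begin{equation}
\varphi(f(M))/N=\Phi(L^{-2}),\qquad\Phi(0)=\frac1N\sum_j\langle j|f(\hat M)|j\rangle,
\end{equation}
where $\Phi$ is a polynomial of degree at most $r/2$. Comparing Eq.~(\ref{wick}) term by term with its value at $q=1$, $D=N$, we also get
\[
\varphi(M^r)\leq\epsilon^{-r}\,\mathbb E\tr(\Xi^\dagger\Xi/N)^r\leq N(c_0/\epsilon)^r\qquad(r\leq N).
\]
Here $\Xi$ is an $N\times N$ standard complex Gaussian matrix and $c_0\geq1$ is absolute. The last step uses the standard bound $\Pr[\|\Xi\|>c'(\sqrt N+u)]\leq2e^{-u^2}$ \cite{ver}.

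Put $B=4c_0/\epsilon$ and suppose $|f|\leq1$ on $[0,B]$. Chebyshev's growth bound gives $|f(u)|\leq1+(4u/B)^r$ for all $u\geq0$. Hence $|\Phi(L^{-2})|\leq2$ for every $L\geq r$. Markov's inequality states that a polynomial of degree at most $r$ on an interval of length $l$ has derivative at most $2r^2/l$ times its maximum modulus. Apply it to $v\mapsto\Phi(v^2)$ on $[0,l]$ with $l=1/(2r^2)$. Every point there is within $l^2/2$ of some $1/L$ in the interval. The maximum modulus is thus at most $2$ plus half of itself, and so at most $4$. Applying the inequality again, to $\Phi$ on $[0,l^2]$, yields
\begin{equation}
|\Phi(L^{-2})-\Phi(0)|\leq32r^6/L^2\qquad(L\geq2r^2).
\end{equation}
Now choose the polynomial
\[
f(u)=\Big[\sum_{i\leq m(a+\epsilon/2)/B}\binom mi(u/B)^i(1-u/B)^{m-i}\Big]^2,\qquad m=\lceil\ln^2L\rceil .
\]
It is nonnegative, and at most $1$ on $[0,B]$. By Hoeffding's inequality it is at least $1/4$ on $[0,a]$ for large $L$, and at most $e^{-m\epsilon^2/B^2}$ on $[a+\epsilon,B]$. The latter interval contains the spectrum of $\hat M$, by Eq.~(\ref{gap}). Therefore
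\begin{equation}
\varphi(E)\leq4KL\left[e^{-m\epsilon^2/B^2}+32(2m)^6L^{-2}\right]\longrightarrow0 .
\label{rare}
\end{equation}

It remains to satisfy the constraint exactly. Write $[\,\cdot\,]$ for a spectral projector. The multiplicity bound after Eq.~(\ref{spec}) implies
\begin{equation}
\omega([\Lambda<u])\leq\varphi([G<u])\quad\text{for every }u.
\label{count}
\end{equation}
Let $J=[\Lambda\geq\epsilon a\nu]$, which commutes with $M$ and with its blocks. Since $X\geq\epsilon$, the min--max principle in each $\mathcal K_{\bm n}$ gives $\varphi([g<\epsilon a])\leq\varphi(E)$. Thus $\omega(1-J)\leq\varphi(E)$. On the range of $J$ we have $M\geq\epsilon a$, and hence $M^{-1}\leq(1+E/\epsilon)/a$. Any positive operator with $N\times N$ blocks obeys $E\leq N\bigoplus_jE_{jj}$. Inverting, we see that
\begin{equation}
\Gamma_j=\nu ax_j\,J\,(1+NE_{jj}/\epsilon)^{-1}
\label{device}
\end{equation}
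satisfies $0\leq\Gamma\leq G$. Symmetry within each group gives $\omega(E_{jj})\leq\varphi(E)/L$, and so
\[
\omega(\Gamma_j)/\nu\geq ax_j\left[1-(1+K/\epsilon)\varphi(E)\right].
\]
Letting $N\to\infty$ and then $\epsilon\to0$ proves Eq.~(\ref{lower}).

We next bound the performance of an arbitrary measurement. Let $D\geq N/3$, and let $z$ be a probability vector with largest entry $z_{max}\geq1/N$. We will show that every feasible $\Gamma$ obeys
\begin{equation}
\sum_jz_j\frac{\omega(\Gamma_j)}\nu\leq\Big(1-\sum_j\sqrt{z_j/D}\Big)_+^2+o(1)\qquad(z_{max}\to0),
\label{upper}
\end{equation}
where $u_+=\max(u,0)$. Any $Z\geq0$ gives $\varphi(Z\Gamma)\leq\varphi(ZG)$. We therefore seek a $Z$ whose diagonal blocks are close to the numbers $z_j$ and for which $\varphi(Zg)$ is small.

Fix $\epsilon$ and put $C_j=\theta\min(\sqrt{Dz_j},1/\epsilon)$. Here $\theta$ is the largest number in $(0,1-\epsilon]$ for which $b:=\sum_jC_j/D\leq1$. The indices with $Dz_j>\epsilon^{-2}$ contribute at most $\epsilon$ to $\sum_j\sqrt{z_j/D}$. Hence
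\begin{equation}
0\leq1-b\leq\Big(1-\sum_j\sqrt{z_j/D}\Big)_++2\epsilon .
\label{b}
\end{equation}
Let $\rho=\sum_jC_j^2/D\leq1-\epsilon$ and $H_j=z_j-C_j^2/D\geq0$, so that $\sum_jH_j=1-\rho$. With $C$ and $H$ the corresponding diagonal matrices, define polynomials in $g$ and $C$ by $U_0=1$, $U'_{-1}=0$ and
\begin{equation}
U'_k=gU_k-bU'_{k-1},\qquad U_{k+1}=C(U'_k-U_k).
\end{equation}
For a fixed $\ell$ we take
\begin{equation}
U=\sum_{k=0}^\ell(-1)^kU_k,\qquad Z=UHU^\dagger .
\end{equation}

On the tree, $S^\dagger CS=b$, $S^\dagger C^2S=\rho$ and $S^\dagger|i\rangle=0$. The vectors $\xi_k=(CS)^k|i\rangle$ are orthogonal, have squared norms $\rho^k$, and obey $(1+S^\dagger)\xi_k=\xi_k+b\xi_{k-1}$, with $\xi_{-1}=0$. By induction, $\hat U_k|i\rangle=\xi_k$ and $\hat U'_k|i\rangle=(1+S)\xi_k$. Writing $Q_j$ for the diagonal matrix that projects on the letter $j$, we obtain
\begin{align}
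\langle i|\hat U^\dagger\hat g\hat U|i\rangle&=(1-b)^2\frac{1-\rho^\ell}{1-\rho}+\rho^\ell ,\label{cost}\\
t_{ji}:=\langle i|\hat U^\dagger Q_j\hat U|i\rangle&=\delta_{ij}+\frac{C_j^2}D\,\frac{1-\rho^\ell}{1-\rho}.
\end{align}
In particular $z'_j:=\sum_iH_it_{ji}$ lies between $(1-\rho^\ell)z_j$ and $z_j$.

We transfer these values to $\omega$ by power counting, with constants that depend only on $\epsilon$ and $\ell$. Call a cycle in Eq.~(\ref{wick}) marked if it contains one of the $Q$'s. Its trace is then $O(1)$ instead of $O(N)$, and it is zero if two different $Q$'s occur in it. A term of genus $h$ with $m$ marked cycles is thus $O(N^{1-2h-m})$. Applied to $\varphi(Zg)=\sum_iH_i\varphi(Q_iU^\dagger gU)$, this and Eq.~(\ref{cost}) give
\begin{equation}
\varphi(Zg)\leq(1-b)^2+\rho^\ell+O(N^{-2}).
\label{Zg}
\end{equation}

For the diagonal blocks, write $Z_{jj}=\sum_iH_iR_{ji}$ with $R_{ji}=U_{ji}(U_{ji})^\dagger$. The mean $\omega(R_{ji})=\varphi(Q_jUQ_iU^\dagger)$ has planar part $t_{ji}$, by Eq.~(\ref{tree}) and cyclicity. The correction is $O(N^{-3})$ for $i\neq j$ and $O(N^{-2})$ for $i=j$. The second moments are
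\[
\omega(R_{ji}R_{ji'})=\varphi(Q_jUQ_iU^\dagger Q_jUQ_{i'}U^\dagger).
\]
The planar terms with the first and third $Q$ in the same cycle correspond to walks that return to the root between the two factors. They sum to $t_{ji}t_{ji'}$. If $j,i,i'$ are distinct, all other terms have $h\geq1$ and $m\geq3$, or have $m=4$, so they are $O(N^{-3})$. If $i=i'\neq j$, then $m=2$ requires a crossing, so the whole moment is $O(N^{-2})$. If $i=i'=j$, the other terms are $O(N^{-1})$. Also $t_{ji}=O(1/N)$ for $i\neq j$. In the norm $\|R\|_2^2=\omega(R^\dagger R)$ it follows that
\begin{equation}
\sum_j\|Z_{jj}-z'_j\|_2\leq\sum_jO\bigg(\frac{H_j}{\sqrt N}+\frac1N\Big(\sum_iH_i^2+\frac1N\Big)^{1/2}\bigg)=O(\sqrt{z_{max}}).
\end{equation}
Since $\Gamma_j$ is bounded by the number operator $G_{jj}$ and commutes with it, $\omega(\Gamma_j)\leq\nu$ and $\|\Gamma_j/\nu\|_2^2\leq1+1/D$. The Cauchy--Schwarz inequality and Eq.~(\ref{Zg}) now give
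\[
\sum_jz_j\frac{\omega(\Gamma_j)}\nu\leq\frac{\varphi(Z\Gamma)}\nu+\rho^\ell+O(\sqrt{z_{max}})\leq(1-b)^2+2\rho^\ell+O(\sqrt{z_{max}}).
\]
We let $z_{max}\to0$, then $\ell\to\infty$, then $\epsilon\to0$. With Eq.~(\ref{b}), this proves Eq.~(\ref{upper}).

The two bounds can be made to meet. From here on $D=nd/(n+d)$ and $\eta_{max}=\max_j\eta_j$. For $N<D$ there is a unique $s>0$ with
\begin{equation}
\sum_j\max(\eta_j,s^2)=Ds^2 .
\label{level}
\end{equation}
Choose $z_j=\max(\eta_j,s^2)$ and $y_j=s/\sqrt{z_j}$. Then $\kappa=\sum_j\sqrt{z_j}/(Ds)\leq\sqrt{N/D}<1$. Because $x_j=0$ whenever $z_j\neq\eta_j$, we have $\sum_j\eta_jx_j=\sum_jz_jx_j=Ds^2(1-\kappa)$. The main term of Eq.~(\ref{lower}) is therefore
\[
F:=Ds^2(1-\kappa)^2 .
\]
Since $z_j\geq\eta_j$, Eq.~(\ref{upper}) applied to $z/(Ds^2)$ bounds $P_{th}$ from above, with the same main term $F$. The entries of this probability vector are at most $\eta_{max}$. If $N/D\leq1-\epsilon$, the factor multiplying the error is $Ds^2\leq1/(1-N/D)\leq1/\epsilon$.

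If $N/D>1-\epsilon$, we set $F=0$ for $N\geq D$, and note that $F\leq1-\kappa\leq\epsilon$ otherwise. We then use $z_j=\eta_j+1/(\epsilon N)$, normalized, in Eq.~(\ref{upper}). The resulting main term is at most $(\sqrt{1/\epsilon+1}-\sqrt{1/\epsilon-1})^2\leq4\epsilon$.

Passing to $\nu=(1\pm\delta)n$ in Eq.~(\ref{transfer}) multiplies $D$ by $1+O(\delta)$ and changes these bounds by $O(\delta/\epsilon)$. The case $n<N/2$ follows by raising $n$ to $\lceil N/2\rceil$, where still $F=0$. Taking the limits $\eta_{max}\to0$, $\delta\to0$ and $\epsilon\to0$ in this order, we arrive at our main result:
\begin{equation}
\lim_{u\to0}\ \sup_{N,n,d,\;\eta_{max}\leq u}\left|\overline P^{opt}-F\right|=0,
\label{main}
\end{equation}
where, with $\eta_{min}=\min_j\eta_j$ and $s$ given by Eq.~(\ref{level}),
\begin{equation}
F=\begin{cases}
0,&D\leq N,\\[3pt]
\Big(s\sqrt D-D^{-1/2}\sum_j\max(\sqrt{\eta_j},s)\Big)^2,&N<D<1/\eta_{min},\\[6pt]
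\Big(1-\sum_j\sqrt{\eta_j/D}\Big)^2,&D\geq1/\eta_{min}.
\end{cases}
\label{F}
\end{equation}
The device of Eqs.~(\ref{povm}) and (\ref{device}) is exactly error-free at every finite size. Only its success probability is asymptotic.

This solution has several notable features. First, there is a sharp threshold at $N/n+N/d=1$. Beyond it the success probability tends to zero, even if the states are linearly independent. Second, $n$ and $d$ enter symmetrically: a finite program costs as much as a finite dimension. Third, in the middle range of Eq.~(\ref{F}) the states with $\eta_j\leq s^2$ have $x_j=0$, so they can be given up. This is the many-state counterpart of the projective regimes of Refs.~\cite{bh,he}.

Fourth, for equiprobable states the explicit device $\Gamma_j=\Lambda$ is already asymptotically optimal. As $N\to\infty$,
\begin{equation}
\overline P_\Lambda=\overline P^{opt}-o(1)=\Big(1-\sqrt{N/n+N/d}\Big)_+^2+o(1).
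\label{equal}
\end{equation}
To see this, note that all $x_j$ now equal one number $x$, so $M=g/x$. By Eqs.~(\ref{rare}) and (\ref{count}), we may replace Eq.~(\ref{device}) by $\nu ax[\Lambda\geq\nu ax]$. Undoing the rounding, we obtain a feasible $\Gamma=I\otimes\Lambda_0$ that attains Eq.~(\ref{lower}). Take the trace of $\Gamma\leq G$ against the projector on $V_{\lambda-\bm e_N}\otimes V'_\lambda$. By Schur's lemma, the partial trace of this projector over $\mathbb C^N$ is scalar on $V_\lambda\otimes V'_\lambda$. Hence $\omega(\Lambda_0)\leq\omega(\Lambda)$. Moreover, the mean of $\Lambda$ on $\mathcal F_{\bm m}$ is nondecreasing in each $m_i$, because discarding a qudit removes a box from the Young diagram. The Chernoff estimate with $\nu=(1-\delta)n$ then gives Eq.~(\ref{equal}).

We end by comparing with the UD of known states, now for any $N$ and any $\eta_j$, and without averaging. Let $\Psi$ be the matrix with columns $\psi_j$, and let $\mu>0$ be the least eigenvalue of $\Psi^\dagger\Psi$. For a matrix $W\geq0$, let $\chi(W)$ maximize $\sum_j\eta_j\chi_j$ subject to $0\leq\mathrm{diag}(\chi)\leq W$, choosing the maximizer of least norm. The optimum for known states is $P_{known}=\sum_j\eta_j\chi_j(\Psi^\dagger\Psi)$ \cite{sdp}. We construct one device, independent of $\Psi$, for which
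\begin{equation}
\sum_j\eta_jp_j\geq P_{known}-c_1\sqrt{\frac N{n\mu}}
\label{known}
\end{equation}
on every linearly independent input, with an absolute constant $c_1$. We may assume $N\leq n\mu\leq n$.

Let $d=N$ at first. Label coherent states by $N\times N$ matrices, $a_{j\alpha}|Y\rangle=Y_{\alpha j}|Y\rangle$, and use Berezin's positive map \cite{berezin}
\[
T(f)=\pi^{-N^2}\int f(Y)\,|Y\rangle\langle Y|\,dY .
\]
Antinormal ordering gives $T(Y^\dagger Y)=G+N$. So the operators $T_j=T(\chi_j(Y^\dagger Y))$ obey $0\leq\bigoplus_jT_j\leq G+N$. They commute with the number operators and with $U(d)$, and hence with $\Lambda$. Since $G\geq I\otimes\Lambda$, the choice
\begin{equation}
\Gamma_j=\frac\Lambda{\Lambda+N}\,T_j
\end{equation}
is feasible. For $d>N$ we use the same operators on each $V_\lambda$. The device is $U(d)$ invariant, and rotating the $\psi_j$ into $\mathbb C^N$ reduces its analysis to $d=N$.

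The mean of $T(f)$ in $|\psi^{\bm m}\rangle$ is the expectation of $f$ when $Y$ has independent columns $Y_i=r_ie^{i\theta_i}\psi_i+w_i$. Here $r_i^2$ is Gamma distributed with shape $m_i+1$, $\theta_i$ is uniform, and $w_i$ is standard Gaussian in $\psi_i^\perp$. Put $\Theta=\mathrm{diag}(e^{i\theta_i})$ and $\Delta=\|Y-\sqrt n\,\Psi\Theta\|$. For $m_i\in\{n,n+1\}$ we have $\mathbb E(r_i-\sqrt n)^2=O(1)$. The matrix of the $w_i$ differs from a standard Gaussian matrix by one of mean squared Frobenius norm $N$. Hence $\mathbb E\Delta^2=O(N)$. The triangle inequality gives
\begin{equation}
Y^\dagger Y\geq n\left(1-\Delta/\sqrt{n\mu}\right)_+^2\,\Theta^\dagger\Psi^\dagger\Psi\Theta ,
\label{Y}
\end{equation}
and so $\sum_j\eta_j\chi_j(Y^\dagger Y)\geq n(1-2\Delta/\sqrt{n\mu})P_{known}$. Changing $m_j$ from $n$ to $n+1$ multiplies the density of $Y$ by $r_j^2/(n+1)$. Since $\chi_j\leq|Y_j|^2$, this changes $\mathbb E\chi_j/(n+1)$ by $O(n^{-1/2})$. Thus Eq.~(\ref{known}) holds with $T_j$ in place of $\Gamma_j$.

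To bound the loss from the factor $\Lambda/(\Lambda+N)$, let $f$ be the indicator of $Y^\dagger Y\geq n\mu/4$. It is invariant under both unitary groups, so $T(f)$ is a number $f_\lambda\in[0,1]$ on $V_\lambda\otimes V'_\lambda$. From $G+N\geq(n\mu/4)T(f)$ and Eq.~(\ref{spec}) we get $\lambda_N+N\geq n\mu f_\lambda/4$. Hence
\[
\frac N{\Lambda+N}\leq\frac{4N}{n\mu}+1-T(f).
\]
By Eq.~(\ref{Y}), the mean of $1-T(f)$ is at most $\Pr(\Delta>\sqrt{n\mu}/2)=O(N/(n\mu))$. Since $T_j\leq n+1+N\leq2(n+1)$ on the input sector, the loss is $O(N/(n\mu))$. This proves Eq.~(\ref{known}).

The dependence on $N/n$ in Eq.~(\ref{known}) cannot be improved. Take equiprobable random states with $N\to\infty$, $d/N^2\to\infty$ and $N/n<1$ fixed. Then $\mathbb E\tr(\Psi^\dagger\Psi-I)^2\leq N^2/d\to0$, so $\mu$ and $P_{known}$ tend to $1$ in probability. By Eq.~(\ref{equal}), however, every programmable device fails with limiting probability at least $\sqrt{N/n}$.

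To conclude, we have found the optimal performance of an error-free programmable discriminator for many unknown states, for all program sizes and dimensions. The program size acts through $1/D=1/n+1/d$. For many nearly orthogonal states, a failure probability $\epsilon$ requires of order $N/\epsilon^2$ copies of each, and this number suffices. Equation~(\ref{main}) does not determine the optimum when one \emph{a priori} probability stays of order one, and an exact formula at finite $N\geq3$, $n\geq2$ remains open.

\end{document}
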